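\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title[Lower Tail and Pursuit Exponents of Order Statistics]{Lower Tail and Pursuit Exponents of Fractional Brownian Order Statistics of All Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Two exponents are attached to the $r$th largest of $n$ independent fractional Brownian motions. One governs the lower tail of its supremum, and the other governs the time at which $r$ out of $n$ pursuers have overtaken a prisoner. We find the exact first order asymptotics of both exponents as $n\to\infty$, for all ranks $r=r(n)$ and every Hurst index. In the Brownian case this proves two scaling laws conjectured by Ben-Naim and Krapivsky and identifies the scaling function that they left undetermined. The limits in time and in $n$ are interchanged by means of a comparison inequality whose relative error depends neither on the dimension nor on the event.

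{\bf Key Words:} comparison inequality; order statistics process; lower tail probability; persistence exponent; fractional Brownian pursuit; Pickands constant.

\section{Introduction}

Lower tail exponents, also called persistence exponents, measure how hard it is for a process to stay below a level for a long time; see the surveys \cite{AS,BMS}. For systems of many particles the basic example is the pursuit problem of Bramson and Griffeath \cite{BG}. Let $B_\alpha$ be a fractional Brownian motion (fBm) with variance $|t|^\alpha$ and Hurst index $H=\alpha/2\in(0,1)$. Let $B^{(0)}_\alpha,B^{(1)}_\alpha,\ldots$ be independent copies of it, and write $B_{r:n}(t)$ for the $r$th largest of $B^{(1)}_\alpha(t),\ldots,B^{(n)}_\alpha(t)$. Then
$$\tau_{r:n}=\inf\{t\ge0:\ B_{r:n}(t)=B^{(0)}_\alpha(t)+1\}$$
is the first time at which $r$ of the $n$ pursuers are level with or ahead of a prisoner who had a unit head start. Building on Li and Shao \cite{LS04}, D\c{e}bicki, Hashorva, Ji and Ling \cite[Section 3]{DHJL} showed that
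\begin{equation}\label{tails}
\pk{\sup_{t\in[0,1]}B_{r:n}(t)\le \ve}=\ve^{2p_{r:n}/\alpha+o(1)},\qquad
\pk{\tau_{r:n}>t}=t^{-q_{r:n}+o(1)}
\end{equation}
as $\ve\downarrow0$ and $t\to\infty$, with the constants defined in \eqref{def} below. They left the estimation of $p_{r:n}$ and $q_{r:n}$ for future work.

The rigorous asymptotic results known to us concern the top rank $r=1$. Molchan's theorem \cite{M99} and independence give $p_{1:n}=n(1-H)$. For Brownian motion, Kesten \cite{Kesten} proved that $q_{1:n}$ is of order $\ln n$, and Li and Shao \cite{LS02} proved that $q_{1:n}\sim\frac14\ln n$. For general $\alpha$ they conjectured that
$$q_{1:n}\sim\frac{\ln n}{d_\alpha},\qquad d_\alpha=\frac{2\Gamma(1-H)\Gamma(2H)}{\Gamma(1+H)},$$
and established the lower bound. The matching bound is due to Molchan \cite{M20}.

Other ranks have been studied for Brownian motion in the physics literature, by simulation and by replacing the relevant region of $\R^n$ with a circular cone. Ben-Naim and Krapivsky \cite{BK} conjectured that $p_{r:n}$ converges to a function of $(2r-n)/\sqrt n$, which they did not determine. They also conjectured that $q_{r:n}$ converges to an explicit function of $r/n$, and that $p_{n:n}$ decays exponentially. The order $(\ln n)/n$ for $q_{n:n}$ was predicted in \cite{bA}.

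In this paper we determine $p_{r:n}$ and $q_{r:n}$ up to a factor $1+o(1)$ for all ranks and all $\alpha$; see Theorems \ref{Tp} and \ref{Tq}. As $r$ increases, $p_{r:n}$ passes through five regimes, from order $n$ down to order $n^{2/\alpha}2^{-n}$. The exponent $q_{r:n}$ passes through four regimes, from order $\ln n$ down to order $(\ln n)^{1/\alpha}/n$.

The difficulty is that the exponents are defined by letting time tend to infinity first, while limit theorems in $n$ describe bounded time intervals. Since the exponents may be exponentially small, the error made in interchanging the limits has to be a relative one. Theorem \ref{Tc} gives such a bound, uniformly over all monotone events in all dimensions. Continuity theorems for the exponents of scalar Gaussian processes were obtained earlier in \cite{DM,FFM}, and Gaussian decoupling was applied to small deviations in \cite{Weber}. Our argument rests on the inequalities of Pitt \cite{Pitt} and of Chen, Dafnis and Paouris \cite{CDP}.

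The main results are stated in Section 2, and Section 3 draws the consequences for Brownian motion. The proofs are in Section 4. They use four lemmas, which are proved in the Appendix.

\section{Main Results}

The Lamperti transform $X(t)=e^{-Ht}B_\alpha(e^t)$, $t\in\R$, is a stationary Gaussian process with correlation function
\begin{equation}\label{rho}
\rho(t)=\tfrac12e^{-H|t|}+\tfrac12e^{H|t|}\bigl(1-(1-e^{-|t|})^\alpha\bigr)>0 .
\end{equation}
We have $1-\rho(t)\sim|t|^\alpha/2$ as $t\to0$, $\rho(t)<1$ for $t\neq0$, and $\int_\R\rho(t)\,dt=d_\alpha$. Let $X_0,X_1,\ldots$ be independent copies of $X$. Put $\X=(X_1,\ldots,X_n)$ and let $X_{r:n}(t)$ be the $r$th largest coordinate of $\X(t)$. For a stationary process $\xi$ we write
$$\vartheta_\xi(z)=-\lim_{T\to\infty}\frac1T\ln\pk{\sup_{t\in[0,T]}\xi(t)\le z}.$$
The constants in \eqref{tails} are
\begin{equation}\label{def}
p_{r:n}=\vartheta_{X_{r:n}}(0),\qquad q_{r:n}=\vartheta_{X_{r:n}-X_0}(0).
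\end{equation}

A set $A\subset\R^n$ is called decreasing if $x\in A$ and $y\le x$ coordinatewise imply $y\in A$. Put
$$\Lambda_A(L)=-\ln\pk{\X(t)\in A\text{ for all }t\in[0,L]}.$$

\begin{theo}\label{Tc}
There is a constant $C$, depending only on $\alpha$, with the following property. For every $n$ and every non-empty closed decreasing set $A\subset\R^n$, the limit $\theta_A=\lim_{T\to\infty}\Lambda_A(T)/T$ exists and
$$\theta_A\le\frac{\Lambda_A(L)}{L}\le\Bigl(1+\frac{C\ln L}{L}\Bigr)\theta_A,\qquad L\ge2 .$$
\end{theo}

The theorem applies to $p_{r:n}$. It also applies to $q_{r:n}$, if we take $-X_0$ as an additional coordinate.

Next we define the constants that appear in the asymptotics. Let $\Phi$ be the standard normal distribution function and $\Psi=1-\Phi$. The rate function of the occupation time of $X$ is
$$I(x)=-\lim_{T\to\infty}\frac1T\ln\pk{O_T\le xT},\qquad O_T=\int_0^T\ind{X(t)>0}\,dt,\quad x\ge0 .$$
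Let $Y$ be the continuous centered stationary Gaussian process with covariance function $\frac2\pi\arcsin\rho(t)$, and put
$$s_\alpha=\frac2\pi\int_\R\arcsin\rho(t)\,dt .$$
For a random set $\mathcal E\subset(0,\infty)$ we write
$$\mathcal A(\mathcal E)=\lim_{\delta\downarrow0}\delta^{-1}\pk{k\delta\notin\mathcal E\text{ for all }k=1,2,\ldots}.$$
We need three such constants. In each definition all random elements are independent.

(i) If $\mathbf e$ is a unit exponential variable, then $\mathcal H_\beta=\mathcal A(\{t:\mathbf e+\sqrt2B_\beta(t)-t^\beta>0\})$ is the Pickands constant; see \cite{Albin,AC}.

(ii) Let $x\in(1/2,1]$. Let $(y_j)$ be a Poisson process with intensity $\sqrt{2/\pi}\,x$ on $(0,\infty)$ and $\sqrt{2/\pi}\,(1-x)$ on $(-\infty,0)$. Let $G\ge0$ be integer valued with $\pk{G\ge k}=((1-x)/x)^k$. Put
$$\mathcal K_\alpha(x)=\mathcal A\Bigl(\Bigl\{t:\ G+\sum_j\bigl(\ind{y_j+B^{(j)}_\alpha(t)>0}-\ind{y_j>0}\bigr)\ge0\Bigr\}\Bigr).$$

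(iii) Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process on $(0,\infty)$, and let $Z_j(t)=-\ln\Gamma_j+\sqrt2B^{(j)}_\alpha(t)-t^\alpha$. With $J$ uniform on $\{1,\ldots,s\}$, put
$$\mathcal L_\alpha(s)=\mathcal A\bigl(\{t:\ \#\{j:Z_j(t)>Z_J(t)\}<s\}\bigr).$$

In the next two theorems $r=r(n)\in\{1,\ldots,n\}$ and $n\to\infty$, possibly along a subsequence. It is part of each assertion that the constant on the right exists and lies in $(0,\infty)$.

\begin{theo}\label{Tp}
Let $z_n=(2r-n)/\sqrt n$ and $P_n=2^{-n}\sum_{j\ge r}\binom nj$.

a) If $r/n\to x\in[0,1/2)$, then $p_{r:n}\sim I(x)\,n$.

b) If $r/n\to1/2$ and $z_n\to-\infty$, then $p_{r:n}\sim z_n^2/(2s_\alpha)$.

c) If $z_n\to z\in\R$, then $p_{r:n}\to\vartheta_Y(z)$.

d) If $r/n\to1/2$ and $z_n\to\infty$, then $p_{r:n}\sim\mathcal H_{\alpha/2}\,(2z_n^2/\pi)^{2/\alpha}P_n$.

e) If $r/n\to x\in(1/2,1]$, then $p_{r:n}\sim\mathcal K_\alpha(x)\,n^{2/\alpha}P_n$.
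\end{theo}

\begin{theo}\label{Tq}
Let $s=n+1-r$.

a) If $r/n\to0$, then $q_{r:n}\sim d_\alpha^{-1}\ln(n/r)$.

b) If $r/n\to x\in(0,1)$, then $q_{r:n}\to\vartheta_X(\Phi^{-1}(x))$.

c) If $s/n\to0$ and $s\to\infty$, then $q_{r:n}\sim\mathcal H_\alpha\,\dfrac sn\Bigl(\ln\dfrac ns\Bigr)^{1/\alpha}$.

d) If $s$ is fixed, then $q_{r:n}\sim\mathcal L_\alpha(s)\,\dfrac sn(\ln n)^{1/\alpha}$.
\end{theo}

\begin{remark}
a) The two lists are exhaustive: every sequence of ranks has a subsequence to which one of the cases applies.

b) Theorem \ref{Tq} a) with $r=1$ is the result of \cite{LS02,M20}.

c) We have no closed form for $\vartheta_Y$, $\mathcal K_\alpha$ or $\mathcal L_\alpha$. By \cite{M99}, $I(0)=1-H$. For $\alpha=1$ the function $I$ is studied through the Feynman--Kac formula in \cite{MB}.
\end{remark}

\section{Brownian Order Statistics and Brownian Pursuit}

In this section $\alpha=1$, so that $\rho(t)=e^{-|t|/2}$. Up to a constant factor, $Y$ is then the Lamperti transform of Swanson's limit for the median of many Brownian motions \cite{Swanson}. The exponents denoted by $\beta_m(N)$ and $\gamma_m(N)$ in \cite{BK} are $p_{N+1-m:N}$ and $q_{m:N-1}$.

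\begin{korr}\label{K1}
If $(m-N/2)/\sqrt N\to\zeta\in\R$, then $\beta_m(N)\to\vartheta_Y(-2\zeta)$. The scaling function satisfies
$$\vartheta_Y(z)\sim\frac{z^2}{8\ln2},\quad z\to-\infty,\qquad\qquad
\vartheta_Y(z)\sim\frac{4\mathcal H_{1/2}}{\pi^2}\,z^4\Psi(z),\quad z\to\infty .$$
Moreover, $\beta_1(N)\sim\mathcal K_1(1)N^22^{-N}$.
\end{korr}

The cone approximation of \cite{BK} gives $\vartheta_X$ in place of $\vartheta_Y$. Its tails are $z^2/8$ and $z^2\Psi(z)/2$, so it is asymptotically incorrect at both ends. The last claim of the corollary agrees with the simulations in \cite[Table III]{BK}, where $2^NN^{-2}\beta_1(N)$ lies between $0.119$ and $0.127$ for $6\le N\le10$.

For the pursuit problem the cone approximation is exact in the limit, as conjectured in \cite{BK}. Let $D_\nu$ denote the parabolic cylinder function.

\begin{korr}\label{K2}
If $r/n\to x\in(0,1)$, then $q_{r:n}$ converges to the smallest positive root $\gamma$ of
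$$D_{2\gamma}(-\Phi^{-1}(x))=0 .$$
For all large $n$, the mean capture time $\E\tau_{r:n}$ is finite if $x<\Phi(-1)=0.1586\ldots$, and infinite if $x>\Phi(-1)$.
\end{korr}

This is the many-pursuer counterpart of the fact that $\E\tau_{1:n}<\infty$ exactly when $n\ge4$; see \cite{BG,LS01,RT}.

\section{Proofs}

Positive constants $c,C$ may change from line to line and never depend on $n$ or $r$. We use three standard inequalities.

First, if $\Ent(Q)$ denotes the relative entropy of $Q$ with respect to $\mathbb P$, then for every event $E$
\begin{equation}\label{ent}
-Q(E)\ln\mathbb P(E)\le\Ent(Q)+\ln2 .
\end{equation}
Second, if $\boldsymbol h$ belongs to the Cameron--Martin space of $\X$, then for every measurable set $E$ of paths (see \cite{KL})
\begin{equation}\label{shift}
\bigl|\Phi^{-1}(\pk{\X+\boldsymbol h\in E})-\Phi^{-1}(\pk{\X\in E})\bigr|\le\|\boldsymbol h\| .
\end{equation}
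Here $\|\boldsymbol h\|^2=\sum_i\|h_i\|^2$ and $\|h\|^2=(2\pi)^{-1}\int|\hat h|^2/\hat\rho$. The Fourier transform $\hat\rho(\lambda)$ is a positive multiple of $\cosh(\pi\lambda)|\Gamma(-H+i\lambda)|^2$; see, e.g., \cite{M20}. By Stirling's formula,
\begin{equation}\label{spec}
\hat\rho(\lambda)\ge c(1+|\lambda|)^{-1-\alpha}\ge c(1+\lambda^4)^{-1}.
\end{equation}
Third, if $D,D'$ are independent binomial variables with means $\mu\le\mu'$, then
\begin{equation}\label{cher}
\pk{D\ge D'}\le\inf_{\lambda\ge0}e^{\mu(e^\lambda-1)+\mu'(e^{-\lambda}-1)}
=e^{-(\sqrt{\mu'}-\sqrt\mu)^2}\le\exp\Bigl(-\frac{(\mu'-\mu)^2}{2(\mu+\mu')}\Bigr).
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{Tc}:} By Pitt's theorem \cite{Pitt}, jointly Gaussian variables with non-negative covariances are associated. That is, any two decreasing events are positively correlated. Approximating by finite grids, we see that $\Lambda_A$ is subadditive. It is non-decreasing, and it is finite for small $L$ because $A$ contains an orthant. Hence $\theta_A$ exists and equals $\inf_L\Lambda_A(L)/L<\infty$. The same argument shows that $\vartheta_Y(z)$ exists and is finite.

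Lemma \ref{Ldec}, applied to indicator functions, gives $\Lambda_A(m(L+\ell))\ge m\Lambda_A(L)/\kappa$ with $\kappa=1+Ce^{-c\ell}$. Letting $m\to\infty$ we get $\Lambda_A(L)\le\kappa(L+\ell)\theta_A$. It remains to choose $\ell=1+c^{-1}\ln L$. \QED

From now on $\ell$ and $\kappa$ are these functions of $L$, so that $\kappa\to1$ and $(L+\ell)/L\to1$ as $L\to\infty$. Let $\theta_n$ be the exponent under study, $p_{r:n}$ or $q_{r:n}$, and let $\Lambda_n$ be the corresponding function $\Lambda_A$. By Theorem \ref{Tc}, for any $b_n>0$
\begin{equation}\label{swap}
\limsup_{n\to\infty}\frac{\theta_n}{b_n}=\lim_{L\to\infty}\limsup_{n\to\infty}\frac{\Lambda_n(L)}{Lb_n},\qquad
\liminf_{n\to\infty}\frac{\theta_n}{b_n}=\lim_{L\to\infty}\liminf_{n\to\infty}\frac{\Lambda_n(L)}{Lb_n}.
\end{equation}
Taking $L=2$ in the theorem we also get
\begin{equation}\label{pos}
\theta_n\ge c\Lambda_n(0).
\end{equation}

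\medskip
\noindent{\bf Proof of Theorem \ref{Tp}:} Put $f_t=2\,\ind{X(t)>0}-1$. Then $\E f_t=0$ and $\E f_0f_t=\frac2\pi\arcsin\rho(t)$. Let $N(t)=\#\{1\le i\le n:X_i(t)>0\}$ and $S_n(t)=2N(t)-n$. We have
$$X_{r:n}(t)\le0\iff N(t)\le r-1\iff S_n(t)<z_n\sqrt n .$$
Denote by $E_n$ the event that this holds for all $t\in[0,L]$.

\underline{a) Properties of $I$.} By association and stationarity,
$$\pk{O_{T+T'}\le y+y'}\ge\pk{O_T\le y}\pk{O_{T'}\le y'} .$$
Therefore $I$ exists, is finite, convex and non-increasing on $[0,\infty)$, and satisfies $\pk{O_T\le xT}\le e^{-TI(x)}$ for every $T$. In particular $I$ is continuous on $(0,\infty)$. Also $I(0)=p_{1:1}$. The exponential Chebyshev inequality and Lemma \ref{Ldec} give, for $\lambda>0$,
$$I(x)\ge-\lambda x-\frac{\ln\E e^{-\kappa\lambda O_L}}{\kappa(L+\ell)} .$$
The derivative of the right side at $\lambda=0$ is $L/(2(L+\ell))-x$. Taking $L$ large we see that $I(x)>0$ for $x<1/2$. Letting $x\downarrow0$, then $\lambda\to\infty$ and then $L\to\infty$, we obtain $I(0+)=I(0)$.

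\underline{Lower bound.} Let $T\ge n$ and suppose that $N\le r-1$ on $[0,T]$. Round the occupation time of $X_i$ up to an integer $k_i$. Then $\sum_ik_i\le rT$. There are at most $(T+2)^n$ such vectors $(k_i)$. By convexity, each has probability at most $\prod_ie^{-TI(k_i/T)}\le e^{-TnI(r/n)}$. Hence $p_{r:n}\ge nI(r/n)$.

\underline{Upper bound.} For $x=0$ we use $p_{r:n}\le p_{1:n}=nI(0)$. For $x>0$ take $0<x'<x$ and an integer $m$ so large that $x'(m+1)/m<x$. Put $T=(m+1)(L+\ell)$ and $Q=\mathbb P\{\,\cdot\mid O_T\le x'T\}$. Let $\nu$ be the law on $C[0,L]$ of $X(U+\cdot)$, where $X$ has law $Q$ and $U$ is independent and uniform on $[0,m(L+\ell)]$. Then $\nu$ has a bounded density with respect to the law of $X$, and
$$\nu\{X(t)>0\}\le x'(m+1)/m<x,\qquad t\in[0,L].$$
By Lemma \ref{Lemp}, $\nu^{\otimes n}(E_n)\to1$. Thus \eqref{ent} yields $\limsup_n\Lambda_n(L)/n\le\Ent(\nu)$.

To bound this entropy, let $g$ be bounded and measurable on $C[0,L]$. The variational formula for the entropy and Lemma \ref{Ldec} give, for every $u$,
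$$\frac1\kappa\sum_{j=0}^{m-1}\E_Q\,g\bigl(X(u+j(L+\ell)+\cdot)\bigr)\le\Ent(Q)+\frac m\kappa\ln\E e^{g(X)} .$$
Averaging over $u\in[0,L+\ell]$ gives $\E_\nu g-\ln\E e^{g}\le\kappa\Ent(Q)/m$. Taking the supremum over $g$, we get $\Ent(\nu)\le\kappa\Ent(Q)/m$. Since $\Ent(Q)=-\ln\pk{O_T\le x'T}$, letting $m\to\infty$ shows that
$$\limsup_n\Lambda_n(L)/n\le\kappa(L+\ell)I(x').$$
Now apply \eqref{swap} and let $x'\uparrow x$.

\underline{b)} Let $y=-z_n$, so that $y\to\infty$ and $y=o(\sqrt n)$. On $E_n$ we have $\int_0^LS_n(t)\,dt\le-Ly\sqrt n$. This integral is a sum of $n$ independent bounded centered variables, each with variance at most $Ls_\alpha$. Bernstein's inequality gives $\liminf_n\Lambda_n(L)/y^2\ge L/(2s_\alpha)$.

For the converse fix $\ve\in(0,1/2)$. Choose $M=M(\ve)$ such that $V=\int_{-M}^{L+M}f_t\,dt$ satisfies $\E Vf_t\ge(1-\ve)s_\alpha$ for $t\in[0,L]$. Note that $\E V^2\le(L+2M)s_\alpha$. For large $n$ define a probability measure $\nu$ by
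$$d\nu=(1-\gamma V)\,d\mathbb P,\qquad\gamma=\frac{y}{(1-2\ve)s_\alpha\sqrt n}\to0 .$$
Under $\nu^{\otimes n}$ the mean of $S_n(t)$ is at most $-(1+\ve)y\sqrt n$ on $[0,L]$. Hence $\nu^{\otimes n}(E_n)\to1$ by Lemma \ref{Lemp}. Since $\Ent(\nu)\sim\gamma^2\E V^2/2$, inequality \eqref{ent} gives
$$\limsup_n\frac{\Lambda_n(L)}{y^2}\le\frac{L+2M}{2s_\alpha(1-2\ve)^2}.$$
The claim follows from \eqref{swap} on letting $\ve\downarrow0$.

\underline{c)} The maximum of a continuous Gaussian process with positive variance over a compact interval has no atoms \cite{Ylv}. Lemma \ref{Lemp} therefore gives $\Lambda_n(L)\to-\ln\pk{\sup_{[0,L]}Y\le z}$. The convergence follows from \eqref{swap}, and the limit is positive by \eqref{pos}.

\underline{d) and e)} Write $z=z_n$ and $w=z/\sqrt n$, so that $r=n(1+w)/2$. We apply Lemma \ref{Lrare} with
$$\xi_n=z\sqrt n\,X_{r:n},\qquad v_n=\bigl(\pi/(2z^2)\bigr)^{1/H}\ \text{ in d)},\qquad v_n=n^{-1/H}\ \text{ in e)}.$$
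In both cases $v_n^H\asymp z^{-2}$. The usual binomial tail bounds give $e^{-Cz^2}\le P_n\le e^{-z^2/2}$, so $P_n/v_n\to0$. Once (C1)--(C4) are checked, the lemma gives $\Lambda_n(L)\sim\mathcal A(\mathcal E)LP_n/v_n$, and \eqref{swap} completes the proof.

Let $\sigma_i$ be the sign of $X_i(0)$ and let $e_i(t)=\ind{X_i(0)X_i(v_nt)<0}$. By symmetry, the processes $e_i$ are independent of the signs. For each $t$, almost surely,
\begin{equation}\label{flip}
N(v_nt)-N(0)=-\sum_{i=1}^n\sigma_ie_i(t),\qquad
\beta_n(t):=\E e_i(t)=\frac{\arccos\rho(v_nt)}\pi .
\end{equation}
We have $\beta_n(t)\sim(v_nt)^H/\pi$ for fixed $t$, and $\beta_n(t)\asymp(v_nt)^H$ for $0<t\le L/v_n$.

\underline{Condition (C1) in case d).} The ratio $\pk{N(0)=j+1}/\pk{N(0)=j}=(n-j)/(j+1)$ decreases in $j$. For any fixed $C$ it equals $1-2w(1+o(1))$ uniformly in $0\le j-r\le C/w$. Hence, given $N(0)\ge r$, the variable $2w(N(0)-r)$ converges in law to $\mathbf e$.

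Now condition on signs for which $N(0)-r=O(1/w)$. By \eqref{flip}, $2w(N(v_nt)-N(0))$ has mean $-2z^2\beta_n(t)(1+o(1))\to-t^H$. Since $2e_i(t)e_i(t')=e_i(t)+e_i(t')-|e_i(t)-e_i(t')|$, its covariance function is
$$4z^2\operatorname{Cov}(e_1(t),e_1(t'))\to t^H+t'^H-|t-t'|^H .$$
The summands are independent and bounded by $2w\to0$. By Lindeberg's theorem, the finite-dimensional laws of $2w(N(v_nt)-r)$ converge to those of $\mathbf e+\sqrt2B_{\alpha/2}(t)-t^{\alpha/2}$. This gives the set in (i) with $\beta=\alpha/2$.

\underline{Condition (C1) in case e).} The same ratios show that, given $N(0)\ge r$, the variable $N(0)-r$ converges in law to $G$. Given $nX(0)=y$, the finite-dimensional laws of $nX(v_nt)$ converge to those of $y+B_\alpha(t)$. Fix $t_1,\ldots,t_k$ and a non-zero $\omega\in\{0,1\}^k$. By dominated convergence,
$$n\pk{(e_1(t_l))_{l\le k}=\omega}\to\sqrt{2/\pi}\int_0^\infty\pk{(\ind{y+B_\alpha(t_l)<0})_{l\le k}=\omega}dy .$$
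There are $(x+o(1))n$ positive and $(1-x+o(1))n$ negative signs. The Poisson limit theorem for multinomial counts and \eqref{flip} give the set in (ii).

\underline{Condition (C2).} Given $N(0)=j\ge r$, the increment in \eqref{flip} is a difference of independent binomial variables with means $(n-j)\beta_n(t)$ and $j\beta_n(t)$. The pair $(N(0),N(v_nt))$ is exchangeable. Hence by \eqref{cher}
$$\pk{N(0)\ge r,N(v_nt)\ge r}\le2\pk{N(v_nt)\ge N(0)\ge r}\le2P_ne^{-z^2\beta_n(t)/2}\le2P_ne^{-ct^H}.$$

\underline{Condition (C3).} We take $m=4/H$, so the required bound is $CP_n(t^{H/2}/\eta)^m$. Lemma \ref{Llip}, applied to the positive part of $\xi_n$, and Markov's inequality give the bound $CP_n(t^H/(w\eta))^m$. This suffices in case e). It also suffices in case d) when $t^{H/2}\le w$.

It remains to treat case d) with $w<t^{H/2}$. We may assume that $\eta\ge C_0t^{H/2}$ for a large constant $C_0$, since otherwise the trivial bound $P_n$ is enough. Put $a'=a/(z\sqrt n)$ and $b'=(a+\eta)/(z\sqrt n)\le w$. On the event in (C3), at least $r$ of the $X_i(0)$ exceed $b'$, and fewer than $r$ of the $X_i(v_nt)$ exceed $a'$. Since $\rho\ge0$, the conditional law of the second count increases stochastically with the first count. The event therefore has probability at most $P_n\pk{D>D'}$, where $D$ and $D'$ count the particles lost and gained when the first count equals $r$. These are independent binomial variables with means
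$$\mu=\frac{r\chi}{\Psi(b')}=n\chi(1+O(w)),\qquad
\mu'=\frac{(n-r)(\chi+\Delta)}{\Phi(b')}=n(\chi+\Delta)(1+O(w)),$$
where
$$\chi=\pk{X(0)>b',X(v_nt)\le a'}\le\frac{Ct^H}{z^2},\qquad
\Delta=\Phi(b')-\Phi(a')\asymp\frac{\eta w}{z^2}.$$
We have $w\chi\le C\Delta/C_0$ and $w\to0$. Thus $\mu'-\mu\ge n\Delta/2$ if $C_0$ and $n$ are large. Moreover, $n\Delta^2\asymp\eta^2/z^2$ and $\chi+\Delta\le C\eta t^{H/2}/z^2$. By \eqref{cher},
$$\pk{D>D'}\le\exp(-c\eta t^{-H/2})\le C(t^{H/2}/\eta)^m .$$

\underline{Condition (C4).} Let $h$ be smooth, compactly supported and equal to $1$ on $[0,L]$. By \eqref{spec}, $\|h\|<\infty$. Subtracting $\eta h/(z\sqrt n)$ from every $X_i$ lowers $\xi_n$ by $\eta$ on $[0,L]$. This shift has norm $b=\eta\|h\|/z$. Write $\pk{\sup_{[0,L]}\xi_n>0}=\Psi(y_n)$. Since $\Psi(y_n)\ge P_n$, we have $y_n\le Cz$. By \eqref{shift} and the bound $-(\ln\Psi)'(y)\le1+y_+$,
\begin{equation}\label{level}
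\frac{\pk{\sup_{[0,L]}\xi_n>\eta}}{\pk{\sup_{[0,L]}\xi_n>0}}\ge\frac{\Psi(y_n+b)}{\Psi(y_n)}\ge e^{-C\eta},\qquad 0<\eta\le1 .
\end{equation}
This proves (C4), and hence the theorem. \QED

\noindent{\bf Proof of Theorem \ref{Tq}:} An order statistic is a $1$-Lipschitz function on $\R^n$. By Lemma \ref{Llip} and Kolmogorov's criterion,
\begin{equation}\label{tight}
\text{the family }\{X_{r:n}(\cdot)-X_{r:n}(0):\ 1\le r\le n<\infty\}\text{ is tight in }C[0,L].
\end{equation}

\underline{a)} Define $u$ by $\Psi(u)=r/n$, so that $u^2\sim2\ln(n/r)$, and fix $\ve\in(0,1)$. By Markov's inequality, $\pk{X_{r:n}(0)>u+1}\le n\Psi(u+1)/r\to0$. In view of \eqref{tight}, there is a constant $C_L$ such that for large $n$
$$\pk{\sup_{[0,L]}(X_{r:n}-X_0)\le u+C_L}\ge\frac12 .$$
Choose $M=M(\ve)$ so large that
$$h(t):=\frac1{(1-\ve)d_\alpha}\int_{-M}^{L+M}\rho(t-t')\,dt'\ge1,\qquad t\in[0,L].$$
Then $\|h\|^2\le(L+2M)/((1-\ve)^2d_\alpha)$. Shifting $X_0$ by $(u+C_L)h$ and using \eqref{shift}, we get $e^{-\Lambda_n(L)}\ge\Psi((u+C_L)\|h\|)$. Consequently
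$$\limsup_n\frac{\Lambda_n(L)}{u^2}\le\frac{L+2M}{2(1-\ve)^2d_\alpha}.$$

For the converse let $t_j=jL/k$, $1\le j\le k$. Choose $k$ so large that $V=k^{-1}\sum_jX_0(t_j)$ has variance at most $(1+\ve)d_\alpha/L$. If $X_{r:n}\le X_0$ on $[0,L]$, then either $V\ge(1-\ve)u$, or $X_{r:n}(t_j)\le(1-\ve)u$ for some $j$. The number of $X_i(t_j)$ above $(1-\ve)u$ is binomial with mean
$$\mu=n\Psi((1-\ve)u)\ge re^{\ve(1-\ve)u^2}.$$
For large $n$ it is less than $r$ with probability at most $e^{-\mu/8}$, which is doubly exponentially small in $u^2$. Hence
$$\liminf_n\frac{\Lambda_n(L)}{u^2}\ge\frac{(1-\ve)^2L}{2(1+\ve)d_\alpha}.$$
Now use \eqref{swap} and let $\ve\downarrow0$.

\underline{b)} For each $t$, $X_{r:n}(t)\to-\Phi^{-1}(x)$ in probability. By \eqref{tight} the convergence is uniform on $[0,L]$. Since $X_0$ is symmetric and its maximum has no atoms,
$$\Lambda_n(L)\to-\ln\pk{\sup_{[0,L]}X\le\Phi^{-1}(x)} .$$
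The claim follows from \eqref{swap} and \eqref{pos}.

\underline{c) and d)} Changing all signs shows that $X_{r:n}-X_0$ has the same law as $X_0-X_{s:n}$. Define $u$ by $\Psi(u)=s/(n+1)$. We apply Lemma \ref{Lrare} with
$$\xi_n=u(X_0-X_{s:n}),\qquad P_n=\pk{\xi_n(0)>0}=\Psi(u),\qquad v_n=(2/u^2)^{1/\alpha}.$$
Here $P_n/v_n\sim(s/n)(\ln(n/s))^{1/\alpha}\to0$. As before, it suffices to check (C1)--(C4).

\underline{Condition (C1).} The process $u(X_i(v_nt)-\rho(v_nt)X_i(0))$ is independent of the values at time $0$, and its finite-dimensional laws converge to those of $\sqrt2B_\alpha(t)$. Also $u^2(1-\rho(v_nt))\to t^\alpha$. Hence, given $u(X_i(0)-u)=y$ and locally uniformly in $y$,
\begin{equation}\label{local}
u(X_i(v_nt)-u)\to y+\sqrt2B_\alpha(t)-t^\alpha
\end{equation}
in finite-dimensional laws. We also use that $\Psi(u+y/u)/\Psi(u)\to e^{-y}$.

In case c) put $R_n=\Psi(X_{s:n}(0))/P_n$. Then $\E R_n=1$ and $\E R_n^2\le1+1/s$. So $R_n\to1$ in $L^2$, and by stationarity $u(X_{s:n}(v_nt)-u)\to0$ in probability. This remains true given $\xi_n(0)>0$, because the conditional law of $\X$ has density $R_n$. Given $\X$ and $\xi_n(0)>0$, the variable $\Psi(X_0(0))/P_n$ is uniform on $(0,R_n)$. Thus $u(X_0(0)-u)$ converges in law to $\mathbf e$, and \eqref{local} gives the set in (i) with $\beta=\alpha$.

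In case d) let $W_1>W_2>\cdots$ be the ordered values of $X_0(0),\ldots,X_n(0)$. The rank of $X_0(0)$ is independent of $(W_j)$, and given $\xi_n(0)>0$ it is uniform on $\{1,\ldots,s\}$. The points $u(W_j-u)$ converge jointly in law to $\ln s-\ln\Gamma_j$. By \eqref{local}, any fixed number of the rescaled paths starting from these points converge to $\ln s+Z_j$, as in the Brown--Resnick limit theorem \cite{KSH}.

The remaining paths are negligible. Indeed, fix $t,b,b'$. By reversibility and \eqref{local}, the expected number of $i$ with $u(X_i(0)-u)<-b$ and $u(X_i(v_nt)-u)>-b'$ converges to
$$se^{b'}\pk{\mathbf e-b'+\sqrt2B_\alpha(t)-t^\alpha<-b},$$
which tends to $0$ as $b\to\infty$. We obtain the set in (iii).

\underline{Condition (C2).} Let $0<t\le L/v_n$ and $y=u^2(1-\rho(v_nt))$. Then $ct^\alpha\le y\le u^2$. Put $u'=u-y/(8u)$. We have
$$\pk{\xi_n(0)>0,\xi_n(v_nt)>0}\le\pk{X_0(0)+X_0(v_nt)>2u'}+2\pk{\xi_n(0)>0,X_0(0)\le u'} .$$
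Recall that $\Psi(a+b)\le e^{-ab}\Psi(a)$ for $a,b\ge0$. The first term equals
$$\Psi\Bigl(u'\sqrt{2/(1+\rho(v_nt))}\Bigr)\le\Psi\Bigl(u'\Bigl(1+\frac y{4u^2}\Bigr)\Bigr)\le\Psi\Bigl(u+\frac y{16u}\Bigr)\le P_ne^{-y/16}.$$
The event in the second term implies $W_s\le u'$, where $W_s$ is defined as above in both cases. We use the independence of the rank from $W_s$, the equality $\E\Psi(W_s)=s/(n+2)$ and Markov's inequality. They bound the probability of this event by
$$P_n\pk{W_s\le u'}\le P_n\Psi(u)/\Psi(u')\le P_ne^{-y/16}.$$

\underline{Conditions (C3) and (C4).} The function defining $\xi_n$ is $2u$-Lipschitz, and $uv_n^H=\sqrt2$. Lemma \ref{Llip}, applied to its positive part, gives (C3) with $m=2/H$. For (C4) we repeat the proof of \eqref{level}, subtracting $\eta h/u$ from $X_0$ alone. Now $b=\eta\|h\|/u$ and $y_n\le u$. This completes the proof. \QED

\noindent{\bf Proof of Corollary \ref{K1}:} The first and last claims are parts c) and e) of Theorem \ref{Tp}. For the tails, let $z^{(k)}\to\pm\infty$. By part c) and the central limit theorem, we can choose increasing $n_k\ge|z^{(k)}|^4$ and ranks $r_k$ such that
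$$z_{n_k}\sim z^{(k)},\qquad p_{r_k:n_k}\sim\vartheta_Y(z^{(k)}),\qquad P_{n_k}\sim\Psi(z^{(k)}).$$
Now apply part b) or d), noting that $s_1=\frac8\pi\int_0^1y^{-1}\arcsin y\,dy=4\ln2$. \QED

\noindent{\bf Proof of Corollary \ref{K2}:} The process $X$ is the Ornstein--Uhlenbeck process with generator $\frac12(\partial_y^2-y\partial_y)$. It is classical that $\vartheta_X(z)$ is its principal Dirichlet eigenvalue on $(-\infty,z)$; see \cite{Uch}. This eigenvalue decreases strictly in $z$. It is the smallest positive root $\gamma$ of $D_{2\gamma}(-z)=0$, with eigenfunction $e^{y^2/4}D_{2\gamma}(-y)$. For $z=-1$ the positive eigenfunction is $y^2-1$, so $\vartheta_X(-1)=1$. Both claims now follow from Theorem \ref{Tq} b) and \eqref{tails}. \QED

\section{Appendix}

We prove here the four lemmas used above.

\begin{lem}\label{Ldec}
There are constants $c,C$, depending only on $\alpha$, with the following property. Let $L>0$, $\ell\ge1$ and $\kappa=1+Ce^{-c\ell}$. Then for all $m,n$ and every bounded measurable $g\ge0$ on $C([0,L],\R^n)$,
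$$\E\prod_{j=0}^{m-1}g\bigl(\X(j(L+\ell)+\cdot)\bigr)\le\bigl(\E g(\X)^\kappa\bigr)^{m/\kappa}.$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{Ldec}:} Let $\phi$ be smooth, equal to $0$ on $(-\infty,-1/2]$ and to $1$ on $[0,\infty)$. For $D\ge1$ put $\rho_D(t)=\rho(t)\phi(|t|-D)$. By \eqref{rho}, $\rho$ and its first four derivatives decay exponentially on $[1/2,\infty)$. Hence
$$(1+\lambda^4)|\hat\rho_D(\lambda)|\le\|\rho_D\|_1+\|\rho_D^{(4)}\|_1\le Ce^{-cD}.$$
By \eqref{spec}, $|\hat\rho_D|\le Ce^{-cD}\hat\rho$.

Let $\mu_j$ be a finitely supported signed measure on $j(L+\ell)+[0,L]$, and put $V_j=\int X\,d\mu_j$. For $i\ne j$ the supports are at distance at least $D=\ell|i-j|$. Therefore
$$|\E V_iV_j|=\frac1{2\pi}\Bigl|\int\hat\rho_D\,\hat\mu_i\overline{\hat\mu_j}\,d\lambda\Bigr|\le Ce^{-c\ell|i-j|}\sqrt{\Var V_i\,\Var V_j}.$$
Summing over $i$ and $j$ gives $\Var\sum_jV_j\le\kappa\sum_j\Var V_j$. So, on any finite grid in these intervals, the covariance matrix of $X$ is at most $\kappa$ times its block diagonal part in the positive semidefinite order. The same holds for $\X$, whose coordinates are independent.

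By \cite[Theorem 1]{CDP}, jointly Gaussian centered vectors $G_j$ whose covariance matrix has this property satisfy
$$\E\prod_jg_j(G_j)\le\prod_j\bigl(\E g_j(G_j)^\kappa\bigr)^{1/\kappa}$$
for all measurable $g_j\ge0$. This proves the claim when $g$ depends on finitely many times. For general $g$, condition on finer and finer grids and use bounded martingale convergence. \QED

\begin{lem}\label{Lemp}
Let $S_n$ be as in the proof of Theorem \ref{Tp}. Then $n^{-1/2}\sup_{[0,L]}S_n$ converges in law to $\sup_{[0,L]}Y$. If $\nu$ is a law whose density with respect to the law of $X$ is at most $D$, then
$$\E_{\nu^{\otimes n}}\sup_{t\in[0,L]}|S_n(t)-n\E_\nu f_t|\le C(L,D)\sqrt n .$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{Lemp}:} For $\delta\le1$, the probability that $f_t$ is not constant on a given interval of length $\delta$ is at most
$$\pk{|X(0)|\le\delta^{H/2}}+\pk{\sup_{t\in[0,\delta]}|X(t)-X(0)|\ge\delta^{H/2}}\le C\delta^{H/2}.$$
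Use the minimum and the maximum of $f_t$ over such intervals as brackets. Then the $L^2(\nu)$ bracketing numbers of the bounded class $\{f_t:t\in[0,L]\}$ grow polynomially, with constants depending only on $\alpha,L,D$. In particular the bracketing entropy integral is finite. The two claims are now the bracketing central limit theorem and the bracketing maximal inequality; see Theorems 2.5.6 and 2.14.2 in \cite{VW}. \QED

\begin{lem}\label{Llip}
If $F:\R^n\to\R$ is $\lambda$-Lipschitz for the Euclidean norm and $m\ge1$, then
$$\E|F(\X(t))-F(\X(0))|^m\le C_m(\lambda|t|^H)^m\,\pk{\nabla F(\X(0))\ne0} .$$
In particular, if $F=\max(F_0,0)$, the last probability is at most $\pk{F_0(\X(0))>0}$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{Llip}:} We use the rotation argument of Maurey and Pisier \cite{Pisier}. Let $G,G'$ be independent standard Gaussian vectors and let $G_\theta=G\cos\theta+G'\sin\theta$. With $\ve=\arccos\rho(t)\le C|t|^H$, the pair $(G_0,G_\ve)$ has the law of $(\X(0),\X(t))$. Almost surely,
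$$F(G_\ve)-F(G_0)=\int_0^\ve\langle\nabla F(G_\theta),\partial_\theta G_\theta\rangle\,d\theta .$$
For each $\theta$, the vectors $G_\theta$ and $\partial_\theta G_\theta$ are independent and standard Gaussian. By Jensen's inequality the $m$th absolute moment is at most $C_m\ve^m\E|\nabla F(G)|^m$, and the claim follows. \QED

The last lemma adapts Albin's method \cite{Albin} to a sequence of processes.

\begin{lem}\label{Lrare}
Fix $L>0$. Let $\xi_n$ be continuous, stationary and time-reversible processes with $P_n=\pk{\xi_n(0)>0}>0$. Let $v_n\to0$ be positive, and put $\zeta_n(t)=\xi_n(v_nt)$ and $M_n=\sup_{[0,L]}\xi_n$. Suppose that the following hold, with positive constants $c,C,m$ and for all large $n$.

(C1) Given $\zeta_n(0)>0$, the finite-dimensional laws of $\ind{\zeta_n(t)>0}$, $t>0$, converge to those of the indicator of a random set $\mathcal E$.

(C2) $\pk{\zeta_n(0)>0,\zeta_n(t)>0}\le CP_n\exp(-ct^c)$ for $0<t\le L/v_n$.

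(C3) $\pk{\zeta_n(0)>a+\eta,\zeta_n(t)\le a}\le CP_nt^2\eta^{-m}$ for $0<t\le1$ and $0\le a<a+\eta\le1$.

(C4) $\lim_{\eta\downarrow0}\liminf_n\pk{M_n>\eta}/\pk{M_n>0}=1$.

\noindent Then $\mathcal A(\mathcal E)$ exists, lies in $(0,\infty)$, and $\pk{M_n>0}\sim\mathcal A(\mathcal E)LP_n/v_n$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{Lrare}:} Put $b_n=LP_n/v_n$. Let $\underline A$ and $\overline A$ be the lower and upper limits of $\pk{M_n>0}/b_n$. For $\delta>0$ let $J_n=\lfloor L/(\delta v_n)\rfloor$ and $M_n^\delta=\max_{0\le k\le J_n}\zeta_n(k\delta)$. Splitting according to the last grid point at which $\zeta_n$ is positive, we obtain
$$\pk{M_n^\delta>0}=P_n\sum_{j=0}^{J_n}\pk{\zeta_n(k\delta)\le0,\ 1\le k\le j\ \big|\ \zeta_n(0)>0}.$$
By (C2), for $k_0\le j\le J_n$ the $j$th term of the sum differs from the $k_0$th by at most $C\sum_{k>k_0}\exp(-c(k\delta)^c)$. Together with (C1) this gives
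$$\pk{M_n^\delta>0}/b_n\to A_\delta:=\delta^{-1}\pk{k\delta\notin\mathcal E\text{ for all }k\ge1}.$$
Thus $\underline A\ge\sup_\delta A_\delta$. By (C1) and (C2), $\sum_{k\ge1}\pk{k\delta\in\mathcal E}<1$ for large $\delta$. Hence $\underline A>0$.

Next let $\delta,\eta\in(0,1]$ and $a_j=\eta j/(j+1)$. Suppose that $\zeta_n(0)\le0$ and $\sup_{[0,\delta)}\zeta_n>\eta$. By continuity there is a smallest $j\ge1$ such that $\zeta_n(k\delta2^{-j})>a_j$ for some $0\le k<2^j$. By minimality, $k$ is odd and $\zeta_n((k-1)\delta2^{-j})\le a_{j-1}$. By (C3) and reversibility, the probability of the supposed event is at most
$$CP_n\sum_{j\ge1}2^j(\delta2^{-j})^2\bigl(j(j+1)/\eta\bigr)^m\le CP_n\delta^2\eta^{-m}.$$
Summing over the $J_n+1$ grid intervals, we get
$$\pk{M_n>\eta}\le\pk{M_n^\delta>0}+C\delta\eta^{-m}b_n .$$
With (C4) this shows first that $\overline A<\infty$. Letting $n\to\infty$, then $\delta\downarrow0$ and then $\eta\downarrow0$, we obtain
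$$\overline A\le\liminf_{\delta\downarrow0}A_\delta\le\limsup_{\delta\downarrow0}A_\delta\le\underline A .$$
All four quantities are therefore equal, and the proof is complete. \QED

\end{document}
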